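# A classification of the KLM postulates compatible with tractable inheritance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rational closure of a Horn knowledge base can be computed in polynomial time, but it blocks the inheritance of defeasible properties by exceptional subclasses. We determine which KLM postulates can be kept by a closure that restores inheritance, stays polynomial on Horn knowledge bases and does not break ties arbitrarily. Unless P = NP, a set of KLM postulates can be kept if and only if it contains neither Or nor Rational Monotonicity. Each of these two postulates, on its own, makes every such inheritance mechanism coNP-hard. All the others are satisfied by a new construction, the *autarkic closure*. It lies between the rational closure and the multipreference closure, satisfies conditional syntax splitting, and is polynomial for Horn knowledge bases. It also gives a polynomial cumulative refinement of the rational closure in $\mathcal{EL}_\bot$.

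*Keywords:* Nonmonotonic reasoning, KLM postulates, Rational closure, Syntax splitting, Computational complexity

## 1. Introduction

Kraus, Lehmann and Magidor [17] and Lehmann and Magidor [20] identified the postulates by which plausible inference from conditional knowledge bases is usually judged (the KLM postulates). The rational closure [20] satisfies all of them. It is also polynomial for Horn knowledge bases [10] and for lightweight description logics [7, 8]. Its weakness is the blocking of property inheritance [25], or drowning problem [2]: a subclass which is exceptional in one respect loses the other typical properties of its superclass as well.

Several refinements address this problem. Among them are the lexicographic closure [19], the Relevant Closure [5], and the multipreference closure (MP-closure) of Giordano and Gliozzi [12], which coincides with system W [13, 16]. The absence of drowning has been expressed by postulates of syntax splitting [15] and conditional syntax splitting [14]. These refinements, however, may involve exponentially many sets of defaults. Giordano and Gliozzi [12] conclude by pointing to the need for sound approximations which avoid this blowup, and polynomial alternatives have been proposed [4, 6, 11]. The known hardness results [9, 10, 24] each concern a particular formalism. They leave open whether some other construction could combine the KLM postulates, inheritance and tractability.

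In this paper we answer this question for all constructions at once. We consider operators which satisfy the independence postulate of [15] and are *impartial*, meaning that they are invariant under renaming of atoms or sound with respect to the lexicographic closure.

On the negative side, every such operator which satisfies Or is coNP-hard on Horn inputs, and so is every such operator which satisfies Rational Monotonicity. In particular, unless P = NP, no polynomial sound approximation of the MP-closure is both preferential and free of drowning.

On the positive side, nothing else has to be given up. We define the autarkic closure, which accepts a default when a single change of truth values enforces it in all the worlds under consideration, at no cost to equally or more specific defaults. It satisfies all the remaining KLM postulates, including Cut, Cautious Monotonicity and Loop, together with conditional syntax splitting, and it is polynomial on Horn inputs. To our knowledge, no impartial operator was known to be both tractable on Horn inputs and compliant with conditional syntax splitting.

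The paper is organized as follows. Section 2 recalls the rational closure and its refinements, and Section 3 states the requirements on a closure. Section 4 introduces the autarkic closure and studies its properties and complexity. Section 5 proves the lower bounds and the classification (Theorem 5). Section 6 compares with related approaches and Section 7 concludes.

## 2. The rational closure and its refinements

We consider propositional formulas over a countably infinite set of atoms. A *world* is a truth assignment to all atoms, and $[A]$ is the set of worlds satisfying $A$. A *knowledge base* $K$ is a finite set of conditionals (defaults) $A\mid\!\sim B$. A world *satisfies* $A\mid\!\sim B$ if it satisfies $A\to B$, and *violates* it otherwise. For a set $S$ of conditionals, $[S]$ is the set of worlds satisfying all of them.

**Definition 1 (Ranks [20, 25]).** Let $C_0=K$, and let $C_{i+1}$ be the set of conditionals $A\mid\!\sim B$ in $C_i$ such that $[C_i]\cap[A]=\emptyset$. Let $k$ be least with $C_{k+1}=C_k$. The *rank* of a formula $A$ is the least $i$ with $[C_i]\cap[A]\neq\emptyset$, or $\infty$ if there is none. The rank of a conditional is that of its antecedent.

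We write $K_r$ for the set of defaults of rank $r<k$, and $K_{\ge r}=K_r\cup\dots\cup K_{k-1}$. The conditionals in $C_k$ have infinite rank and act as strict knowledge. We let $W=[C_k]$, so that $A$ has finite rank iff $W\cap[A]\ne\emptyset$. For a world $w$, let $V_r(w)$ be the set of defaults of rank $r$ violated by $w$.

**Definition 2 ([12, 19, 20]).**

- $A\mid\!\sim B$ is in the *rational closure* $RC(K)$ if $A$ has infinite rank, or if $A$ has rank $i$ and $[C_i]\cap[A]\subseteq[B]$.
- Let $w<_{MP}w'$ if there is a largest $r<k$ with $V_r(w)\ne V_r(w')$, and $V_r(w)\subset V_r(w')$ for this $r$. Then $A\mid\!\sim B$ is in the *MP-closure* $MP(K)$ if $B$ holds in all $<_{MP}$-minimal worlds of $W\cap[A]$.
- The *lexicographic closure* $LC(K)$ is defined in the same way, comparing the cardinalities $|V_r(w)|$ instead of the sets.

It is known that $RC(K)\subseteq MP(K)\subseteq LC(K)$ [12].

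**Example 1.** Let $K$ contain the conditionals:

1. $\mathit{Student}\mid\!\sim\neg\mathit{Taxed}$
2. $\mathit{Employee}\mid\!\sim\mathit{Taxed}$
3. $\mathit{Student}\mid\!\sim\mathit{Enrolled}$
4. $\mathit{Enrolled}\mid\!\sim\mathit{Has\_Card}$

All four have rank 0, while $A=\mathit{Student}\wedge\mathit{Employee}$ has rank 1. The rational closure draws only classical conclusions from $A$, so the conflict between defaults 1 and 2 drowns defaults 3 and 4. The other two closures contain $A\mid\!\sim\mathit{Enrolled}\wedge\mathit{Has\_Card}$.

## 3. From the MP-closure to arbitrary closure operators

To reason about all possible constructions, we need a general notion of closure.

**Definition 3.** A *closure operator* assigns to each knowledge base $K$ a relation $\mid\!\sim_K$ between formulas such that:

- (Reflexivity) $A\mid\!\sim_K A$;
- (Left Logical Equivalence) if $\models A\leftrightarrow A'$ and $A\mid\!\sim_K B$, then $A'\mid\!\sim_K B$;
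- (Right Weakening) if $A\mid\!\sim_K B$ and $B\models B'$, then $A\mid\!\sim_K B'$;
- (And) if $A\mid\!\sim_K B$ and $A\mid\!\sim_K B'$, then $A\mid\!\sim_K B\wedge B'$;
- (Inclusion) $A\mid\!\sim_K B$ for each $A\mid\!\sim B$ in $K$;
- (Consistency) $A\mid\!\sim_K\bot$ only if $A$ has infinite rank.

The remaining postulates of the KLM systems **C**, **CL**, **P** and **R** [17, 20] are the following.

- (Cut) If $A\mid\!\sim_K B$ and $A\wedge B\mid\!\sim_K C$, then $A\mid\!\sim_K C$.
- (CM, Cautious Monotonicity) If $A\mid\!\sim_K B$ and $A\mid\!\sim_K C$, then $A\wedge B\mid\!\sim_K C$.
- (Loop) If $A_0\mid\!\sim_K A_1,\dots,A_{n-1}\mid\!\sim_K A_n$ and $A_n\mid\!\sim_K A_0$, then $A_0\mid\!\sim_K A_n$.
- (Or) If $A\mid\!\sim_K C$ and $B\mid\!\sim_K C$, then $A\vee B\mid\!\sim_K C$.
- (RM, Rational Monotonicity) If $A\mid\!\sim_K C$ and not $A\mid\!\sim_K\neg B$, then $A\wedge B\mid\!\sim_K C$.

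For inheritance we use a weak postulate and a pair of strong ones.

**Definition 4 (Independence [15]).** An operator satisfies (Ind) if the following holds whenever $K=K^1\cup K^2$, with $K^1$ and $K^2$ over disjoint sets of atoms $\Sigma_1$ and $\Sigma_2$. For all $A,B$ over $\Sigma_1$ and all $E$ over $\Sigma_2$ of finite rank, $A\wedge E\mid\!\sim_K B$ iff $A\mid\!\sim_K B$.

**Definition 5 (Conditional syntax splitting [14]).** Let $\Sigma_1,\Sigma_2,\Sigma_3$ be disjoint finite sets of atoms, and let $K=K^1\cup K^2$ with $K^i$ over $\Sigma_i\cup\Sigma_3$. The splitting is *safe* if, for $i=1,2$, every assignment to $\Sigma_3$ can be extended to $\Sigma_i$ so as to satisfy $K^i$. The following are required for all safe splittings, all $A,B$ over $\Sigma_1$, and all complete conjunctions of literals $D$ over $\Sigma_3$.

- (CInd) If $E$ is over $\Sigma_2$ and $D\wedge E$ has finite rank, then $A\wedge D\wedge E\mid\!\sim_K B$ iff $A\wedge D\mid\!\sim_K B$.
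- (CRel) $A\wedge D\mid\!\sim_K B$ iff $A\wedge D\mid\!\sim_{K^1}B$.

Since we allow strict knowledge, finite rank takes the place of satisfiability in these definitions. (Ind) is the case $\Sigma_3=\emptyset$ of (CInd), because a formula can have finite rank only if $[K]\neq\emptyset$.

Tractability is easy to obtain if conflicts may be settled arbitrarily, for instance by alphabetical order. Either of the next two conditions excludes this.

**Definition 6.** An operator is *neutral* if, for every permutation $\pi$ of the atoms, $A\mid\!\sim_K B$ iff $\pi A\mid\!\sim_{\pi K}\pi B$. It is *sound* if $\mid\!\sim_K$ is contained in $LC(K)$ for all $K$. It is *impartial* if it is neutral or sound.

Every sound approximation of the MP-closure is sound in this sense.

**Definition 7.** A knowledge base is *clausal* if each of its conditionals has the form $\ell_1\wedge\dots\wedge\ell_m\mid\!\sim F$, with $\ell_i$ literals and $F$ in conjunctive normal form (CNF). The *clauses* of this conditional are $\neg\ell_1\vee\dots\vee\neg\ell_m\vee c$, for $c$ a clause of $F$. The knowledge base is *Horn* if all these clauses are Horn. An operator is *tractable* if $A\mid\!\sim_K B$ is decidable in polynomial time for Horn $K$ and Horn CNFs $A,B$.

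## 4. The autarkic closure

### 4.1. The autarkic closure construction

For a partial truth assignment $\tau$ and a world $w$, let $w[\tau]$ be $w$ overwritten by $\tau$. Partial assignments compose: $\sigma;\tau$ is the partial assignment with $w[\sigma;\tau]=w[\sigma][\tau]$.

**Definition 8.** Let $X$ be a set of worlds and $r<k$. A partial assignment $\tau$ is an *$r$-autarky* of $X$ if, for every $w\in X$:

1. $w[\tau]\in X$;
2. $w[\tau]$ satisfies every default in $K_{\ge r}$ that $w$ satisfies.

It *secures* a default $d$ if $w[\tau]$ satisfies $d$ for every $w\in X$.

The name comes from satisfiability testing [18, 23], and the connection is made precise in Section 4.3.

**Definition 9 (Autarkic closure).** Given $K$ and $A$, let $X_k=W\cap[A]$. For $r=k-1,\dots,0$, let
$$S_r=\{d\in K_r : \text{some } r\text{-autarky of } X_{r+1}\text{ secures } d\},\qquad X_r=X_{r+1}\cap[S_r].$$
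The conditional $A\mid\!\sim B$ is in the *autarkic closure* $AC(K)$ if $X_0\subseteq[B]$.

**Example 2.** In Example 1, making both $\mathit{Enrolled}$ and $\mathit{Has\_Card}$ true is a 0-autarky of $[A]$ securing defaults 3 and 4. Making only $\mathit{Enrolled}$ true is not a 0-autarky, as it may break default 4. No 0-autarky secures default 1, since it would map a world satisfying default 2 to a world of $[A]$ satisfying both. The same holds for default 2. Hence employed students are enrolled and have a card, and nothing is concluded about taxes.

The next lemma shows that the whole construction is witnessed by single assignments.

**Lemma 1.** *For each $r<k$ there is an $r$-autarky $\rho_r$ of $X_{r+1}$ which maps $X_{r+1}$ into $X_0$. In particular, $X_0\neq\emptyset$ whenever $X_k\ne\emptyset$.*

*Proof.* If $\sigma$ and $\tau$ are $r$-autarkies of $X$, so is $\sigma;\tau$. It secures the defaults secured by $\tau$, because $w[\sigma]\in X$. It secures the defaults of rank $r$ secured by $\sigma$, because $\tau$ preserves them. Composing one witness for each $d\in S_r$ gives an $r$-autarky $\tau_r$ which maps $X_{r+1}$ into $X_r$.

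Let $\rho_0=\tau_0$ and $\rho_r=\tau_r;\rho_{r-1}$. By induction, $\rho_r$ maps $X_{r+1}$ into $X_0\subseteq X_{r+1}$. It preserves the defaults in $K_{\ge r}$, since $K_{\ge r}\subseteq K_{\ge r-1}$. $\square$

### 4.2. Some properties and relation with the MP-closure

**Proposition 1.** *$RC(K)\subseteq AC(K)\subseteq MP(K)$.*

*Proof.* If $A$ has infinite rank, then $X_0=\emptyset$ and all three closures contain every $A\mid\!\sim B$. Suppose $A$ has finite rank $i$, and take $u\in[C_i]\cap[A]$. For $r=k-1,\dots,i$ in turn, $u$ belongs to $X_{r+1}$ and satisfies $K_{\ge r}$. Thus $u$, seen as a total assignment, is an $r$-autarky of $X_{r+1}$ securing all of $K_r$. Hence $X_0\subseteq X_i=[C_i]\cap[A]$, which gives the first inclusion.

For the second, let $w$ be $<_{MP}$-minimal in $W\cap[A]$. We show that $w\in X_r$ by downward induction on $r$. Suppose $w\in X_{r+1}$ violates some $d\in S_r$, and let $\tau$ be an $r$-autarky securing $d$. Then $w[\tau]\in W\cap[A]$, and $V_s(w[\tau])\subseteq V_s(w)$ for all $s\ge r$, with strict inclusion for $s=r$. So $w[\tau]<_{MP}w$, a contradiction. Therefore $X_0$ contains all minimal worlds. $\square$

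It follows that $AC$ is a sound closure operator. It is neutral because its definition is invariant under renaming.

**Proposition 2.** *$AC$ satisfies Loop, Cut and CM.*

*Proof.* Suppose $A_j\mid\!\sim A_{j+1}$ is in $AC(K)$ for $j=0,\dots,n$, with indices modulo $n+1$. Let $X^j_r$, $S^j_r$ and $\rho^j_r$ be the objects associated with $A_j$. We show by downward induction on $r$ that there is a set $Y_r$ with $X^j_r=Y_r\cap[A_j]$ for all $j$. We start from $Y_k=W$.

Assume the claim for $r+1$. By hypothesis,
$$X^j_0\subseteq Y_{r+1}\cap[A_{j+1}]=X^{j+1}_{r+1}.$$
By Lemma 1, $\rho^j_r$ maps $X^j_{r+1}$ into $X^{j+1}_{r+1}$, preserves the defaults in $K_{\ge r}$, and enforces $S^j_r$. Going once around the loop, the composition $\rho^j_r;\rho^{j+1}_r;\dots;\rho^{j-1}_r$ is an $r$-autarky of $X^j_{r+1}$ which secures every default in $S^0_r\cup\dots\cup S^n_r$. Hence all the sets $S^j_r$ coincide, and we take $Y_r=Y_{r+1}\cap[S^0_r]$.

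Finally, $X^j_0\subseteq Y_0\cap[A_{j+1}]=X^{j+1}_0$ for all $j$. So all the $X^j_0$ are equal, and all the $A_j$ have the same consequences. This proves Loop. If $A\mid\!\sim B$ is in $AC(K)$, then $A$ and $A\wedge B$ form a loop, which gives Cut and CM. $\square$

**Proposition 3.** *$AC$ satisfies (CInd) and (CRel).*

*Proof.* Consider a safe splitting $K=K^1\cup K^2$. Any world can be modified on $\Sigma_2$ so as to satisfy $K^2$, without affecting formulas over $\Sigma_1\cup\Sigma_3$. By induction on $i$, the set $C_i\cap K^1$ is therefore the $i$-th set of the ranking of $K^1$. So the defaults of $K^1$ have the same ranks in $K$ and in $K^1$.

Fix $D$, and write each world satisfying $D$ as a pair $(x,y)$. Here $x$ is its restriction to $\Sigma_1$, and $y$ its restriction to the atoms outside $\Sigma_1\cup\Sigma_3$. On such worlds, the defaults of $K^1$ depend only on $x$, and those of $K^2$ only on $y$.

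For the antecedent $A\wedge D\wedge E$ we have $X_k=U_k\times U'_k$. The set $U_k$ is determined by $A$, $D$ and $K^1$, and $U'_k\neq\emptyset$ since $D\wedge E$ has finite rank. If $U_k=\emptyset$, every $B$ follows. Otherwise every $X_r$ is nonempty by Lemma 1. It is also a product $U_r\times U'_r$, since each default constrains only one coordinate.

Let $d\in K^1$ have rank $r$. We claim that $d\in S_r$ iff there is a partial assignment $\sigma$ over $\Sigma_1$ such that, for all $x\in U_{r+1}$:

- $x[\sigma]\in U_{r+1}$;
- $x[\sigma]$ satisfies $d$;
- $x[\sigma]$ satisfies every default of $K^1\cap K_{\ge r}$ satisfied by $x$.

If $\tau$ is an $r$-autarky securing $d$, then $(x,y)[\tau]$ still satisfies $D$, so the restriction of $\tau$ to $\Sigma_1$ is such a $\sigma$. Conversely, such a $\sigma$ does not affect $y$ or $K^2$, so it is an $r$-autarky of $X_{r+1}$ securing $d$.

By induction, $U_0$ depends only on $A$, $D$ and $K^1$. A formula $B$ over $\Sigma_1$ is concluded iff it holds throughout $U_0$. The same computation applies with $E=\top$, both for $K$ and for $K^1$, where the second factor is nonempty by safety. Both postulates follow. $\square$

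**Example 3.** Let $K=\{\top\mid\!\sim p,\ \top\mid\!\sim q\}$ and $A=\neg(p\wedge q)$. As in Example 2, neither default is secured, so $A\mid\!\sim p\vee q$ is in $MP(K)$ but not in $AC(K)$. On the other hand, $p\vee q$ follows in $AC(K)$ from both $A\wedge p$ and $A\wedge\neg p$. Thus Or fails. What is lost is a floating conclusion [22], supported by different defaults in different cases.

For a finite set of atoms $P$, let $K_P=\{\top\mid\!\sim p : p\in P\}$. On these knowledge bases, the conclusions of $AC$ are forced by the postulates.

**Proposition 4.** *Let a closure operator satisfy (Ind) and CM, and let $A$ be over $P$. If $A\mid\!\sim B$ is in $AC(K_P)$, then $A\mid\!\sim_{K_P}B$.*

*Proof.* We may assume that $A$ is satisfiable and $P\ne\emptyset$. Let $S$ be the set of atoms whose defaults are in $S_0$. The autarky $\rho_0$ makes no atom of $P\setminus S$ true, and it makes an atom of $P$ false only if that atom is false throughout $[A]$. So, on models of $A$ and atoms of $P$, its only effect is to make $S$ true.

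Let $E$ be $A$ with $\top$ substituted for the atoms of $S$. Then $A\models E$ and $E\wedge\bigwedge S\models A$. By Inclusion, And and (Ind), $E\mid\!\sim_{K_P}\bigwedge S$, and hence $E\mid\!\sim_{K_P}A$. By CM, $A\mid\!\sim_{K_P}\bigwedge S$. Since $X_0=[A\wedge\bigwedge S]$, the claim follows. $\square$

### 4.3. Computing the autarkic closure

A partial assignment *touches* a clause if it assigns one of its atoms. It is an *autarky* of a set of clauses $H$ if it makes some literal true in every clause of $H$ that it touches [23]. The next lemma is essentially due to Kullmann [18]; we include a proof.

**Lemma 2.** *Let $H$ be a set of clauses over a finite set of atoms $\Sigma$. One can compute an autarky $\tau^*$ of $H$ whose domain contains the domain of every autarky of $H$ over $\Sigma$. This takes polynomial time, given satisfiability tests on sets of subclauses of $H$ and unit clauses.*

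*Proof.* We maintain a set $N\subseteq\Sigma$ of atoms assigned by no autarky, starting from $N=\emptyset$. Let $H_N$ be obtained from $H$ by deleting all literals over $N$ and discarding the clauses that become empty. If $H_N$ is satisfiable, a satisfying assignment with domain $\Sigma\setminus N$ is the required autarky.

Otherwise, compute a minimal unsatisfiable $M\subseteq H_N$ by deleting clauses one at a time. An autarky $\tau$ of $H$ avoids $N$, so it satisfies every clause of $M$ that it touches. If it touched one, the untouched clauses of $M$ would have a model $w$ by minimality, and $w[\tau]$ would satisfy $M$. So no autarky assigns an atom of $M$, and we add these atoms to $N$. This can happen at most $|\Sigma|$ times. $\square$

**Theorem 1.** *For clausal $K$ and CNFs $A,B$, membership of $A\mid\!\sim B$ in $AC(K)$ is decidable in polynomial time with satisfiability tests. Each test involves only unit clauses and subclauses of clauses of $K$ and $A$. In particular, $AC$ is tractable.*

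*Proof.* The ranks are computed by such tests, directly from Definition 1. If $W\cap[A]=\emptyset$, we answer yes. Otherwise, suppose $S_{k-1},\dots,S_{r+1}$ are known. Then $X_{r+1}$ is the set of models of a satisfiable CNF $F$ made of clauses of $K$ and $A$.

Let $\Sigma$ be the set of atoms of $K$ and $A$. Restricting an $r$-autarky to $\Sigma$ gives an $r$-autarky securing the same defaults, so we consider only assignments over $\Sigma$.

For $d\in K_{\ge r}$, let $F_d$ consist of $F$ and the clauses of $d$. Let $\mathcal G$ contain $F$ and the satisfiable $F_d$. By Definition 8, $\tau$ is an $r$-autarky of $X_{r+1}$ iff, for each $G\in\mathcal G$, it maps models of $G$ to models of $G$.

In each $G$, discard tautologies and delete literals from clauses as long as the shortened clause is entailed by $G$. This preserves the models, and afterwards no proper subclause of a clause of $G$ is entailed by $G$. We claim that $\tau$ now maps models of $G$ to models of $G$ iff it is an autarky of $G$. An autarky clearly does so. Conversely, suppose $\tau$ preserves the models of $G$ and touches $c\in G$ without making a literal of $c$ true. Then every model of $G$ satisfies the untouched part of $c$, which is a proper subclause. This is a contradiction.

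So the $r$-autarkies are exactly the autarkies of $H=\bigcup\mathcal G$. Compute $\tau^*$ by Lemma 2. If an $r$-autarky $\tau$ secures $d\in K_r$, then so does $\tau;\tau^*$, which equals $\tau^*$ by the inclusion of domains. Hence $S_r$ is the set of defaults of rank $r$ secured by $\tau^*$.

To test whether $\tau^*$ secures $d$, consider each clause of $d$ in which $\tau^*$ makes no literal true, and check that $F$ entails its untouched part. Finally, $X_0\subseteq[B]$ is tested clause by clause. Subclauses of Horn clauses are Horn, and Horn satisfiability is polynomial. $\square$

The construction extends to the description logic $\mathcal{EL}_\bot$, whose concepts are built from names, $\top$, $\bot$, $\sqcap$ and $\exists s.C$. We take concept names and existential restrictions as atoms. Every concept is then a conjunction of atoms or is equivalent to $\bot$, and every inclusion reads as a Horn formula.

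Casini, Straccia and Meyer [8] compute in polynomial time the ranks of the defeasible inclusions, moving those of infinite rank to the TBox $\mathcal T$. Let $W$ be the set of *types*, that is, truth assignments realized by elements of models of $\mathcal T$. Their rational closure is that of Definition 2, with $[C_i]$ read as $W\cap[K_{\ge i}]$. We define $AC$ by Definition 9, using this $W$ and these ranks.

**Theorem 2.** *In $\mathcal{EL}_\bot$, the autarkic closure contains the rational closure, satisfies Cut, CM and Loop, and is decidable in polynomial time.*

*Proof.* The proofs of Lemma 1 and Propositions 1 and 2 apply to any set $W$. For the complexity, we first observe that $W$ is the set of assignments satisfying:

- (a) the inclusions of $\mathcal T$, read as Horn formulas;
- (b) $\exists s.C\to\exists s.C'$, whenever $\mathcal T\models C\sqsubseteq C'$;
- (c) $\neg\exists s.C$, whenever $\mathcal T\models C\sqsubseteq\bot$.

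Types clearly satisfy these. Conversely, let $w$ satisfy them, and create an element belonging to the concept names true in $w$. For each $\exists s.C$ true in $w$, give it an $s$-successor in a separate copy of the canonical model of $C$ and $\mathcal T$. This successor belongs to exactly the concepts that subsume $C$ with respect to $\mathcal T$ [1, 21], and it exists by (c). The new element has type $w$ by (b), so we have a model of $\mathcal T$ by (a).

Let $\Sigma$ be the set of atoms occurring as top-level conjuncts in the knowledge base or in the query. The instances of (a)–(c) over $\Sigma$ form a Horn CNF $F_W$, which is computable in polynomial time [1]. Every model of $F_W$ extends to a type: make an atom outside $\Sigma$ true iff it is implied through (b) by a true atom of $\Sigma$. So $F_W$ defines the projection of $W$ on $\Sigma$.

It remains to show that the algorithm of Theorem 1, run on this projection, finds the right sets $S_r$. An $r$-autarky of $X_{r+1}\ne\emptyset$ restricts to an $r$-autarky of its projection. Conversely, let $\tau$ be an $r$-autarky of the projection. Extend it to $\hat\tau$ by making $u\notin\Sigma$ true if $u$ is implied through (b) by an atom that $\tau$ makes true, and false if $u$ implies an atom that $\tau$ makes false. The two cases are exclusive, since (b) is transitive and the images of $\tau$ satisfy $F_W$.

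For $w\in X_{r+1}$, the restriction of $w[\hat\tau]$ to $\Sigma$ satisfies $F_W$, so (a) holds. Condition (c) holds as well, since an atom of $\Sigma$ implying an unsatisfiable restriction is itself unsatisfiable. Suppose an instance $u\to u'$ of (b) failed in $w[\hat\tau]$. Then $\hat\tau$ assigns $u$ or $u'$. If it assigns $u$, some $p\in\Sigma$ made true by $\tau$ implies $u$, and hence $u'$. So $u'$ is true, by the definition of $\hat\tau$ if $u'\notin\Sigma$ and by $F_W$ otherwise, a contradiction. The case of $u'$ is symmetric.

Thus $w[\hat\tau]\in W$. All other conditions concern only $\Sigma$, so $\hat\tau$ is an $r$-autarky securing the same defaults as $\tau$. $\square$

## 5. Preferential and rational closures are intractable

We now show that the two postulates missing from Section 4 cannot be obtained by any other construction. The proofs combine one family of Horn formulas with two consequences of the postulates.

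### 5.1. Two lemmas

We identify an assignment to a finite set of atoms with the set of atoms it makes true. A model $u$ of a formula is *saturated* if adding any single new atom to $u$ gives a non-model. It is *largest* if it has maximum cardinality. Largest models are saturated.

**Lemma 3.** *From a 3-CNF $\varphi$ one can compute in polynomial time a set of atoms $P_\varphi$, a satisfiable Horn CNF $H_\varphi$ over $P_\varphi$, and an atom $h_1\in P_\varphi$, such that:*

1. *if $\varphi$ is unsatisfiable, every saturated model of $H_\varphi$ contains $h_1$;*
2. *if $\varphi$ is satisfiable, no largest model of $H_\varphi$ contains $h_1$.*

*Proof.* Let $\varphi=c_1\wedge\dots\wedge c_m$. The atoms are $h_1,\dots,h_m$ and $v_{j,\ell,t}$, for $1\le j\le m$, $\ell\in c_j$ and $0\le t\le m$. Writing $h_{m+1}$ for $\bot$, the clauses of $H_\varphi$ are:

- $\neg v_{j,\ell,t}\vee\neg v_{j',\ell',t'}$, whenever $j=j'$ and $\ell\ne\ell'$, or $\ell$ and $\ell'$ are complementary;
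- $h_j\wedge v_{j,\ell,t}\to h_{j+1}$.

The empty set is a model. Call $j$ *active* in a model $u$ if $u$ contains some $v_{j,\ell,t}$. If all indices are active, then the corresponding literals are consistent and satisfy $\varphi$. In that case $u$ contains no $h_j$, by the second group of clauses.

(1) Let $\varphi$ be unsatisfiable and let $u$ be a model without $h_1$. Some index $j$ is inactive. If $u$ contains no $h_i$, then $u\cup\{h_j\}$ is a model. Otherwise, let $i$ be least with $h_i\in u$. Then $i>1$, and $u\cup\{h_{i-1}\}$ is a model. In both cases $u$ is not saturated.

(2) Given an assignment satisfying $\varphi$, choose a true literal $\ell$ in each $c_j$ and take its $m+1$ atoms $v_{j,\ell,t}$. This is a model of size $m(m+1)$. A model containing $h_1$ has an inactive index, so its size is at most $(m-1)(m+1)+m<m(m+1)$. $\square$

Fix a closure operator, a knowledge base $K$, and a finite set $\Sigma$ containing the atoms of $K$. We identify formulas over $\Sigma$ with sets of assignments to $\Sigma$, as Left Logical Equivalence and Right Weakening allow. Let
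$$f(A)=\{w\subseteq\Sigma : \text{not } A\mid\!\sim_K\neg w\}.$$
By Definition 3, $f(A)\subseteq A$, and $A\mid\!\sim_K B$ iff $f(A)\subseteq B$. Moreover, $f(A)\ne\emptyset$ when $A$ has finite rank.

**Lemma 4.**

1. *If Or holds and $A\subseteq L$, then $f(L)\cap A\subseteq f(A)$.*
2. *If RM holds, $w\in f(A)$ and $w'\in A\setminus f(A)$, then $w\vee w'\mid\!\sim_K\neg w'$.*

*Proof.* (1) Both $A$ and $L\setminus A$ have the consequence $f(A)\cup(L\setminus A)$. By Or, so does $L$.

(2) We have $A\mid\!\sim_K\neg w'$, and not $A\mid\!\sim_K\neg(w\vee w')$. Apply RM, noting that $A\wedge(w\vee w')$ is equivalent to $w\vee w'$. $\square$

### 5.2. The lower bounds

**Theorem 3.** *Let an impartial closure operator satisfy (Ind), and either Or or RM. Then deciding $H\mid\!\sim_{K_P}h$ is coNP-hard, where $K_P=\{\top\mid\!\sim p:p\in P\}$, $H$ is a Horn CNF and $h$ is an atom.*

*Proof.* Take $K=K_P$ and $\Sigma=P$. All defaults have rank 0, and every satisfiable formula has finite rank. The lexicographic closure selects the largest models of the antecedent. By Inclusion and (Ind),
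$$E\mid\!\sim_K p\quad\text{for each } p\in P \text{ and each satisfiable } E \text{ over } P\setminus\{p\}.\tag{$*$}$$
In each case we choose $P$ so that $H_\varphi\mid\!\sim_K h_1$ iff $\varphi$ is unsatisfiable.

*The case of Or.* Let $P=P_\varphi$. We first show that, for every $A$, the elements of $f(A)$ are saturated models of $A$. Suppose $u$ and $u\cup\{p\}$ both belong to $A$, with $p\notin u$. The set $E=\{u,u\cup\{p\}\}$ is defined by a conjunction of literals over $P\setminus\{p\}$. By $(*)$, $u\notin f(E)$. By Lemma 4(1), $u\notin f(A)$.

If $\varphi$ is unsatisfiable, Lemma 3 now gives $H_\varphi\mid\!\sim_K h_1$. If $\varphi$ is satisfiable, let $u^*$ be a largest model of $H_\varphi$, so that $h_1\notin u^*$. Then $H_\varphi\mid\!\sim h_1$ is not in $LC(K)$, which settles the case of a sound operator.

For a neutral operator, let $L=\{u\subseteq P:|u|\le|u^*|\}$, which contains $H_\varphi$. The set $f(L)$ is nonempty and consists of saturated models of $L$, that is, of sets of size $|u^*|$. Both $K$ and $L$ are invariant under permutations of $P$, so $f(L)$ contains all sets of this size. By Lemma 4(1), $u^*\in f(H_\varphi)$. Hence $h_1$ is not concluded.

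*The case of RM.* Let $P=P_\varphi\cup Z$, where $Z$ consists of $|P_\varphi|$ new atoms. By $(*)$, every $w\in f(H_\varphi)$ has the form $u\cup Z$, where $u\subseteq P_\varphi$ is a model of $H_\varphi$. We show that $u$ is a largest one.

Otherwise, let $u'\subseteq P_\varphi$ be a model with $t=|u'|-|u|>0$. Obtain $Z'$ by removing $t$ atoms from $Z$, and let $w'=u'\cup Z'$. Then $w'$ satisfies $H_\varphi$, $w'\notin f(H_\varphi)$, and $|w'|=|w|$. By Lemma 4(2),
$$w\vee w'\mid\!\sim_K\neg w'.$$
This contradicts soundness, since $w$ and $w'$ violate equally many defaults. It also contradicts neutrality. Indeed, some permutation of $P$ exchanges $w$ and $w'$, so we would get $w\vee w'\mid\!\sim_K\neg w$, and then $w\vee w'\mid\!\sim_K\bot$.

Thus $f(H_\varphi)$ is a nonempty set of largest models, and Lemma 3 gives the equivalence. $\square$

The proof uses neither Cut nor CM, and it uses (Ind) only through $(*)$. Also, $K_P$ carries no information about $\varphi$ except its size. Compiling the knowledge base in advance into a structure of polynomial size therefore cannot give polynomial query answering, unless $\mathrm{NP}\subseteq\mathrm{P/poly}$.

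In Theorem 3 the instance is encoded in the antecedent. For sound refinements of the rational closure it can be moved to the knowledge base, leaving queries of the kind found in ontologies.

**Theorem 4.** *Let a sound closure operator contain the rational closure and satisfy (CInd), and either Or or RM. Then deciding $Q\mid\!\sim_K h$ is coNP-hard, where $K$ is Horn, $Q$ is a conjunction of atoms and $h$ is an atom.*

*Proof.* Take new atoms $e$ and $a_p$, for $p\in P_\varphi$. Let $Z=\emptyset$ in the case of Or, and let $Z$ be as in the previous proof in the case of RM. Put
$$K=\{a_p\mid\!\sim p:p\in P_\varphi\}\ \cup\ \{e\wedge\neg c\mid\!\sim\bot:c\in H_\varphi\}\ \cup\ K_Z,\qquad Q=e\wedge\bigwedge_{p\in P_\varphi}a_p,$$
where $\neg c$ is written as a conjunction of literals. The conditionals of the second group have infinite rank. All others have rank 0, as witnessed by the world in which only $e$ is false.

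The assignments in $W\cap[Q]$ correspond to pairs $(u,Z')$, where $u$ is a model of $H_\varphi$ and $Z'\subseteq Z$. Such a pair violates $|P_\varphi\setminus u|+|Z\setminus Z'|$ defaults. Since the operator contains the rational closure, $f(Q)$ consists of such pairs.

If $\varphi$ is satisfiable, then $Q\mid\!\sim h_1$ is not in $LC(K)$ by Lemma 3, so it is not concluded. For unsatisfiable $\varphi$, it suffices to show that $u$ is saturated whenever $(u,Z')\in f(Q)$.

Under RM, (Ind) gives $Q\mid\!\sim_K z$ for each $z\in Z$. The argument of Theorem 3 for sound operators then shows that $u$ is largest.

Under Or, suppose that $u$ and $u\cup\{p\}$ are models of $H_\varphi$, with $p\notin u$. Let
$$\Sigma_1=\{e,a_p,p\},\qquad\Sigma_2=\{a_q:q\ne p\},\qquad\Sigma_3=P_\varphi\setminus\{p\}.$$
Let $K^2=\{a_q\mid\!\sim q:q\ne p\}$ and $K^1=K\setminus K^2$. This splitting is safe, since $e$, $a_p$ and the $a_q$ can be made false. Let $D$ describe $u$ on $\Sigma_3$.

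The assignment $u\cup\{p,e,a_p\}$ satisfies $K$. So $e\wedge a_p\wedge D$ has rank 0, and $e\wedge a_p\wedge D\mid\!\sim p$ is in $RC(K)$. The formula $D\wedge\bigwedge\Sigma_2$ has finite rank, as $e$ can be false. By (CInd), $Q\wedge D\mid\!\sim_K p$. Hence $(u,\emptyset)\notin f(Q\wedge D)$, and $(u,\emptyset)\notin f(Q)$ by Lemma 4(1). $\square$

### 5.3. The classification

**Theorem 5.** *Assume $\mathrm P\ne\mathrm{NP}$, and let $\mathcal R\subseteq\{\text{Cut},\text{CM},\text{Loop},\text{Or},\text{RM}\}$. The following are equivalent.*

1. *Some tractable impartial closure operator satisfies (Ind) and $\mathcal R$.*
2. *Some tractable neutral closure operator, lying between the rational closure and the MP-closure, satisfies (CInd), (CRel) and $\mathcal R$.*
3. *$\mathcal R$ contains neither Or nor RM.*

*Proof.* Statement (2) implies (1) by definition, and (1) implies (3) by Theorem 3. Statement (3) implies (2), with $AC$ as the operator, by Propositions 1–3 and Theorem 1. $\square$

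Each of the three requirements in (1) is needed. Without (Ind), the rational closure satisfies all the postulates. Without tractability, the lexicographic closure does [14, 19].

Without impartiality, fix a linear order on all conditionals, and list the defaults of finite rank by decreasing rank, breaking ties by this order. Prefer a world of $W$ to another if it satisfies the first default on which they differ. This order is modular and refines that of the rational closure, so all KLM postulates hold. (Ind) holds because splitting preserves ranks and the comparison is made default by default. The operator is tractable, since the defaults can be added greedily, as in linear base revision [24]. In Example 1, however, it decides the question of taxes by the fixed order alone.

## 6. Comparison with related approaches

### 6.1. Relations with the skeptical closure and the Relevant Closure

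The skeptical closure [11] is the closest predecessor of $AC$, which shares its scheme of building one set of defaults rank by rank. In propositional form, it starts from $C_i$, where $i$ is the rank of $A$. At each lower rank it adds all the defaults which are individually consistent with $A$ and with those already kept. It stops at the first rank where these are jointly inconsistent. In Example 1 it stops at once, so defaults 3 and 4 are drowned.

The skeptical closure is contained in $AC$. Until it stops, its current set of worlds is $X_{r+1}$, on which each default of rank greater than $r$ is either always satisfied or always violated. A world of $X_{r+1}$ satisfying all the individually consistent defaults of rank $r$ is then an $r$-autarky which secures exactly these defaults.

The Basic and Minimal Relevant Closures [5] keep every default which occurs in no justification, that is, in no minimal set of defaults incompatible with the antecedent, given the TBox. Both are contained in the lexicographic closure [5]. Casini, Straccia and Meyer [8] conjectured that they admit no tractable procedure in $\mathcal{EL}_\bot$. Our reduction confirms this, unless P = NP.

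**Corollary 1.** *Both Relevant Closures are coNP-hard in $\mathcal{EL}_\bot$.*

*Proof.* Use the instance of Theorem 4 with $Z=\emptyset$, placing the strict rules in the TBox. The maximal sets of defaults compatible with $Q$ correspond to the inclusion-maximal models of $H_\varphi$, which are saturated.

If $\varphi$ is unsatisfiable, all these sets contain $a_{h_1}\mid\!\sim h_1$. This default is then in no justification, since any member of a justification is omitted by some maximal compatible set. So $h_1$ is concluded. If $\varphi$ is satisfiable, $h_1$ is not concluded even by the lexicographic closure. $\square$

Autarkies have been used before to approximate relevance. The lean kernel of a set of clauses, formed by the clauses touched by no autarky, contains all its minimal unsatisfiable subsets [18]. Peñaloza et al. [26] introduced lean kernels for axiom pinpointing in description logics. Definition 8 differs in being semantic and sensitive to ranks, and the proof of Proposition 2 relies on both features.

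### 6.2. Comparisons with other preferential approaches

Hardness on Horn inputs is known for the lexicographic closure, for conditional entailment and for several forms of inference from preferred subbases [9, 10, 24]. Those proofs use the definition of each formalism, whereas Theorems 3 and 4 use only postulates.

Theorem 3 covers system W, and also c-inference, which is preferential, neutral and satisfies (Ind) [15]. Since only $(*)$ is needed, it covers as well every neutral preferential closure operator containing the MP-closure, such as the rational extension constructed in [12].

### 6.3. Comparisons with further tractable approaches

The inheritance-based closure [6] is polynomial in $\mathcal{EL}_\bot$ [8] and recovers inheritance in many examples. Theorem 5 shows that no impartial rational construction can do so in full generality while remaining tractable.

The logic $\mathcal{DL}^N$ [4] responds to an unresolved conflict with an inconsistent prototype, so it falls outside Definition 3. Defeasible logic is an earlier example of an efficient cumulative formalism [3]. It works with literals and an explicit priority relation, rather than with classical consequence and the ranks of the rational closure.

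## 7. Conclusions

We have determined which KLM postulates are compatible with tractable and impartial inheritance. Or and Rational Monotonicity each force coNP-hardness under the weakest form of independence considered here. All the other postulates hold together with conditional syntax splitting in the autarkic closure, a polynomial sound approximation of the MP-closure on Horn knowledge bases.

Some questions remain open. The classification does not cover Negation Rationality and Disjunctive Rationality, the weakenings of RM discussed in [17]. The lower bounds concern operators defined on the whole propositional language, even though the hard instances are Horn. They do not rule out weaker versions of Or or RM stated inside a language without disjunction. Finally, like the rational closure in [8], our closure for $\mathcal{EL}_\bot$ does not apply defaults to role successors. It would be of interest to know whether autarkies can do so in polynomial time.
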